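# Deciding Equivalence of Non-Nested Attribute Systems in Polynomial Time without Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seidl, Palenta and Maneth proved that equivalence of total deterministic separated basic macro tree transducers is decidable in polynomial time. They left open whether the problem is decidable at all without separation. We show that it is decidable in deterministic polynomial time, even relative to a given nondeterministic tree automaton. This settles the equivalence problem for non-nested attribute systems. We then admit nested calls and prove decidability for all non-self-nested macro tree transducers, a class which covers L-attributed and one-visit attribute systems.

## 1 Introduction

Attribute grammars [12] specify computations on syntax trees. When their operators are left uninterpreted, they translate trees into trees, and they can be simulated by macro tree transducers (MTTs) [8]. Decidability of equivalence is a long-standing open problem for both models [15].

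Courcelle and Franchi-Zannettacci [4] solved the problem under two restrictions. The transducers must be *basic*: no state is called inside a parameter. They must also be *separated*: the symbols used inside parameters differ from those used outside. Seidl, Palenta and Maneth [19] gave a polynomial-time algorithm for this case. They named non-nested attribute systems, which translate into basic MTTs, as a minimal class for which decidability is open.

The following transducer, with axiom $q(x,\mathsf z,\mathsf{nil})$, is basic but not separated.

$$
\begin{array}{lcl@{\qquad}lcl}
q(\mathsf a(x),y_1,y_2)&\to&\mathsf c(p(x,y_1),q(x,y_1,y_2)) & p(\mathsf a(x),y)&\to&\mathsf s(p(x,y))\\
q(\mathsf b(x),y_1,y_2)&\to&q(x,\mathsf s(y_1),\mathsf c(y_1,y_2)) & p(\mathsf b(x),y)&\to&p(x,\mathsf s(y))\\
q(\mathsf e,y_1,y_2)&\to&y_2 & p(\mathsf e,y)&\to&y
\end{array}
$$

On an input with $n$ unary nodes it returns the list $\mathsf s^{n-1}(\mathsf z),\dots,\mathsf s(\mathsf z),\mathsf z$. The letter $\mathsf a$ builds this list from the front, and $\mathsf b$ builds it from the back. Exchanging $\mathsf a$ and $\mathsf b$ therefore gives an equivalent transducer, which emits directly what the first one accumulates in parameters. The method of [19], which compares these two kinds of output separately, does not apply.

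We remove separation and keep polynomial time (Theorem 1). The procedure has two phases. First, an output tree is encoded as the sum of its paths, a noncommutative polynomial. The rules then become linear recurrences whose coefficients multiply from both sides. Second, we show that such a recurrence is zero if it is zero on polynomially many explicit matrices. This rests on an elimination lemma for difference operators in two variables.

We also weaken the other restriction. Equivalence remains decidable if calls may be nested, provided that calls nested in one another read different input subtrees (Theorem 2).

## 2 Basic and Non-Self-Nested Macro Tree Transducers

Let $\Sigma$ and $\Delta$ be ranked input and output alphabets. A total deterministic MTT has exactly one rule

$$q(f(x_1,\dots,x_k),y_1,\dots,y_l)\to T$$

for each state $q$ and each $f\in\Sigma$. Right-hand sides are generated by

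$$T::=g(T_1,\dots,T_m)\mid q'(x_i,T_1,\dots,T_l)\mid y_j\qquad(g\in\Delta).$$

A state $q$ maps an input $t=f(t_1,\dots,t_k)$ to a tree $q(t)$ over $\Delta$ and $y_1,\dots,y_l$, namely the value of $T$. The value of a call $q'(x_i,T_1,\dots,T_l)$ is $q'(t_i)$ with the values of the $T_j$ substituted for the $y_j$. Each MTT $M$ comes with an *axiom*, a right-hand side over $x_1$ in which no $y_j$ occurs. Its value for $x_1=t$ is the output $M(t)$.

The MTT is *basic* if no call occurs inside a parameter of another call. It is *non-self-nested* [18] if no call on $x_i$ occurs inside a parameter of a call on the same $x_i$. Both conditions also apply to the axiom. For example, $q(f(x_1,x_2),y)\to q(x_1,q(x_2,y))$ is non-self-nested but not basic.

A tree automaton $D$ has initial states and transitions $b\to f(b_1,\dots,b_k)$. It may be nondeterministic, and we assume that each state accepts some tree. Transducers $M,M'$ are *equivalent relative to $D$* if $M(t)=M'(t)$ for all $t\in L(D)$. All MTTs are deterministic, and they are total until Section 6.

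## 3 Linearization of Transducers

Let $\Gamma$ consist of letters $g_0,\dots,g_k$ for each $g\in\Delta$ of rank $k$. Let $\mathbb A=\mathbb Q\langle\Gamma\rangle$ be the ring of noncommutative polynomials. For a tree $s$ over $\Delta$ and $y_1,\dots,y_l$, define $[s]_0,\dots,[s]_l\in\mathbb A$ by

$$[y_h]_j=\delta_{hj},\qquad [g(s_1,\dots,s_k)]_j=\delta_{0j}\,g_0+\sum_{i=1}^k g_i\,[s_i]_j .$$

Thus $[s]_0$ lists the $\Delta$-labeled nodes of $s$ with their labels, and it determines $s$ if $s$ is ground. Structural induction gives

$$[s(s_1,\dots,s_l)]_j=\delta_{0j}[s]_0+\sum_{h=1}^l[s]_h[s_h]_j. \tag{1}$$

Fix $M$ and $M'$. Let $X(t)\in\mathbb A^n$ consist of the constant $1$ and all $[q(t)]_j$, for the states $q$ of both transducers.

**Lemma 1.** *One can compute in polynomial time maps $\Phi_f$ and $\mathrm{out}$ with*

$$X(f(t_1,\dots,t_k))=\Phi_f(X(t_1),\dots,X(t_k)),\qquad \mathrm{out}(X(t))=[M(t)]_0-[M'(t)]_0 .$$

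*Their components are signed sums of products of letters and coordinates of the arguments. For non-self-nested MTTs, each product contains at most one coordinate of each argument. For basic MTTs, it contains at most one coordinate altogether.*

*Proof.* Expand the right-hand sides and axioms using (1). Each node contributes at most one product to each component. This product contains at most one coordinate for each call on the path to that node, including the node itself. ∎

**Example 1.** In the transducer of the Introduction, the coordinate $X=[p(t)]_1$ becomes $\mathsf s_1X$ under $\mathsf a$ and $X\mathsf s_1$ under $\mathsf b$. These agree because every reachable $X$ commutes with $\mathsf s_1$. ∎

The ring $\mathbb E=\mathbb A\otimes\mathbb A^{\rm op}$ acts on $\mathbb A$ by $(u\otimes v)p=upv$. A *two-sided automaton* over an alphabet $\Theta$ consists of a row $\lambda$ and a column $\mu$ over $\mathbb Q$, and of matrices $M_\theta\in\mathbb E^{n\times n}$ for $\theta\in\Theta$. The matrix entries are listed as linear combinations of pairs of words. The value of the automaton on $w=\theta_1\cdots\theta_r$ is

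$$Y(w)=\lambda M_w\mu\in\mathbb A,\qquad M_w=M_{\theta_1}\cdots M_{\theta_r}.$$

The automaton is *zero* if all its values are zero.

**Lemma 2.** *From basic $M,M'$ and $D$ one can construct in polynomial time a two-sided automaton which is zero iff $M$ and $M'$ are equivalent relative to $D$.*

*Proof.* By Lemma 1 we can write

$$X(f(t_1,\dots,t_k))=c_f+\sum_iM_{f,i}X(t_i),\qquad \mathrm{out}(X)=LX,$$

with matrices $M_{f,i}$ and a row $L$ over $\mathbb E$. The usual emptiness test selects for each state $b$ of $D$ a transition $b\to f(b_1,\dots,b_k)$, such that the trees $t_b=f(t_{b_1},\dots,t_{b_k})$ have at most $|D|$ levels.

For an arbitrary transition $\theta:b\to f(b_1,\dots,b_k)$, put $d_\theta=X(f(t_{b_1},\dots,t_{b_k}))-X(t_b)$. If a run on $t=f(t_1,\dots,t_k)$ starts with $\theta$, then

$$X(t)-X(t_b)=d_\theta+\sum_iM_{f,i}\bigl(X(t_i)-X(t_{b_i})\bigr).$$

Hence the following conditions imply equivalence:

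* $LX(t_b)=0$ for each initial state $b$;
* $LM_{f_1,i_1}\cdots M_{f_r,i_r}d_\theta=0$ for each path of transitions of $D$ that starts in an initial state, passes symbols $f_1,\dots,f_r$ in directions $i_1,\dots,i_r$, and ends with $\theta$.

They are also necessary. Indeed, the second expression is the difference of the values of $\mathrm{out}$ on two trees of $L(D)$, obtained by attaching the trees $t_b$ beside the path.

The vector $(1,(X(t_b))_b)$ arises from $(1,0,\dots,0)$ by applying $|D|$ times the matrix that encodes the selected transitions. Each $d_\theta$ and each $X(t_b)$ is an $\mathbb E$-linear function of this vector. Introduce letters for all these linear maps, for $L$, and for the steps of a path. The expressions above are then the values of one two-sided automaton on a language recognized by a deterministic word automaton of polynomial size. The product with that automaton makes all other values zero. ∎

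## 4 Polynomial Time

Let $F$ be a field with commuting automorphisms $\varphi_1,\varphi_2$. Let $R=F[\tau_1,\tau_2]$ be the skew polynomial ring with $\tau_1\tau_2=\tau_2\tau_1$ and $\tau_ig=\varphi_i(g)\tau_i$ for $g\in F$. The symbols $\tau_1,\tau_2$ will act on arrays by

$$(\tau_1P)(i,j)=P(i+1,j),\qquad(\tau_2P)(i,j)=P(i,j-1).$$

**Lemma 3.** *There is a polynomial $B=B(n,e)$ with the following property. Let $\lambda\in F^{1\times n}$, and let $T_\theta\in R^{n\times n}$, $\theta\in\Theta$, have entries of total degree at most $e$, where $e\ge1$. Then there is an $m$ such that every $u\in\Theta^m$ satisfies a relation*

$$\sum_{\beta=0}^{b}g_\beta\,\tau_2^\beta\lambda T_u=\sum_{|v|<m}\ \sum_{\alpha,\beta}r_{v\alpha\beta}\,\tau_1^\alpha\tau_2^\beta\lambda T_v,\qquad g_b\ne0. \tag{2}$$

*On both sides, only vectors $\tau_1^\alpha\tau_2^\beta\lambda T_v$ with $\alpha+\beta+e|v|\le B$ occur. Up to sign, each nonzero scalar is a minor, of order at most $n(B+1)^2$, of the matrix listing the $F$-coefficients of these vectors.*

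The point is that $\tau_1$ has been eliminated from the left-hand side. The proof is in Appendix A. We apply the lemma twice, first to bound the length of a counterexample.

**Lemma 4.** *A nonzero two-sided automaton has a nonzero value on a word whose length is polynomial in the size of the automaton.*

*Proof.* Take commuting indeterminates $x_{a,i}$ for $a\in\Gamma$, $i\in\mathbb Z$. Associate with $p=\sum_\pi p_\pi\pi\in\mathbb A$ the array

$$p(i,j)=\sum_{|\pi|=j-i}p_\pi\,x_{\pi_1,i}\,x_{\pi_2,i+1}\cdots x_{\pi_{j-i},j-1}.$$

Then $(ap)(i,j)=x_{a,i}\,p(i+1,j)$ and $(pa)(i,j)=x_{a,j-1}\,p(i,j-1)$.

Let $F=\mathbb Q(\xi_{a,h},\eta_{a,h}:a\in\Gamma,h\in\mathbb Z)$. The automorphism $\varphi_1$ increments the index $h$ of each $\xi$, and $\varphi_2$ that of each $\eta$. At position $(i,j)$, let $\xi_{a,h}$ act as $x_{a,i+h}$ and $\eta_{a,h}$ as $x_{a,j-1-h}$. Elements of $R$ with polynomial coefficients then act on arrays. The homomorphism $\mathbb E\to R$ given by $a\otimes1\mapsto\xi_{a,0}\tau_1$ and $1\otimes a\mapsto\eta_{a,0}\tau_2$ respects the two actions. Apply Lemma 3 to the images $T_\theta$ of the $M_\theta$. The scalars in (2) are polynomials in the $\xi_{a,h},\eta_{a,h}$ with $0\le h<B$.

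Let $w$ be a shortest word with $Y(w)\ne0$, and let $\delta=\deg Y(w)$. We claim that $\delta<2B$. If $|w|<m$, then $\delta\le e|w|\le B$. Otherwise write $w=uw'$ with $|u|=m$, and apply (2) to the arrays of $M_{w'}\mu$. The right-hand side vanishes, because each $vw'$ is shorter than $w$. At position $(0,\delta+b)$ only one term remains on the left, so

$$g_b(0,\delta+b)\cdot Y(w)(0,\delta)=0.$$

The second factor is nonzero. If $\delta\ge2B$, the variables of $g_b$ are replaced by pairwise distinct indeterminates, so the first factor is nonzero too. This proves the claim.

The map $p\mapsto(p(i,j))_{0\le i,j\le2B}$ is thus a ring homomorphism which does not annihilate $Y(w)$. It turns the two-sided automaton into a nonzero weighted automaton of dimension $n(2B+1)^2$ over the field $\mathbb Q(x_{a,i})$. Such an automaton is nonzero on a word shorter than its dimension. ∎

To obtain a deterministic algorithm, we need matrices with only a constant number of indeterminates. Identify $\Gamma$ with $\{1,\dots,\gamma\}$. For indeterminates $\omega,z$, define strictly upper triangular $\mathbb Z\times\mathbb Z$ matrices $\mathbf x_a$ by

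$$\mathbf x_a(i,j)=f_a(j):=\frac1{\omega^jz+a}\qquad(i<j).$$

**Lemma 5.** *If $0\ne p\in\mathbb A$, then $p(\mathbf x)(0,j)\ne0$ for some $j\ge0$.*

The proof is in Appendix B. The second application of Lemma 3 bounds $j$.

**Lemma 6.** *There is a polynomial $N=N(s,\gamma)$ with the following property. Suppose that $X\in\mathbb A^s$ satisfies*

$$X=c+\sum_{a\in\Gamma}(C_a\,aX+C'_a\,Xa) \tag{3}$$

*for a vector $c$ and matrices $C_a,C'_a$ over $\mathbb Q$, and that $p=X_1\neq0$. Restrict the $\mathbf x_a$ to the indices $0,\dots,N$. Then $p(\mathbf x)\ne0$ for some choice of $\omega,z\in\{1,\dots,\gamma N^2+1\}$.*

*Proof.* At first keep $\omega,z$ indeterminate. Write $X(i,j)$ for $X(\mathbf x)(i,j)$, and put $X^a=\mathbf x_aX(\mathbf x)$ and $X^+(i,j)=\sum_{h<j}X(i,h)$. For $i<j$,

$$
\begin{aligned}
X^a(i,j)&=X^a(i+1,j)+f_a(i+1)X(i+1,j),\\
X^+(i,j)&=X^+(i,j-1)+X(i,j-1),\\
X(i,j)&=\textstyle\sum_a\bigl(C_aX^a(i,j)+f_a(j)\,C'_aX^+(i,j)\bigr).
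\end{aligned}
$$

Let $F=\mathbb Q(\omega,\xi,\eta)$, with $\varphi_1:\xi\mapsto\omega\xi$ and $\varphi_2:\eta\mapsto\eta/\omega$. At position $(i,j)$, let $\xi$ act as $\omega^iz$ and $\eta$ as $\omega^jz$. All denominators below are products of factors $\omega^h\xi+a$ and $\omega^h\eta+a$, so this action is defined wherever we use it.

Substitute the first two equations into the third. The combined vector $\mathbf X$, of length $n=(\gamma+2)s$, satisfies $\mathbf X=T\mathbf X$ at all positions with $i<j$. Here $T=T_1\tau_1+T_2\tau_2$, and the entries of $T_1,T_2$ are $\mathbb Q$-linear combinations of $1$, $1/(\omega\xi+a)$ and $1/(\eta+a)$. If $\lambda$ selects $X_1$, then $p(i,j)=(\lambda T^h\mathbf X)(i,j)$ whenever $j-i\ge h$.

Apply Lemma 3 to the single matrix $T$. All vectors in (2) are homogeneous, so we may keep only those of degree $b+m$. For $j-i\ge b+m$ we obtain

$$g_b(i,j)\,p(i,j-b)=\text{a linear combination of values }p(i+\alpha,j-\beta)\text{ with }\alpha+\beta>b. \tag{4}$$

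The scalar $g_b$ is a minor of polynomial order. Its entries have degree at most $B$ in the fractions $1/(\omega^h\xi+a)$ and $1/(\omega^{-h}\eta+a)$, $0\le h\le B$. Hence its numerator $G\in\mathbb Q[\omega,\xi,\eta]$ has degree in $\omega$ at most some polynomial $B'(s,\gamma)$. For $j-i>B'$, the substitution $\xi=\omega^iz$, $\eta=\omega^jz$ is injective on the monomials of $G$. So $g_b(i,j)\ne0$.

Put $N=B+B'$, and suppose that $p(0,j)=0$ for all $j\le N$. Substituting $\omega^iz$ for $z$ gives $p(i,j)=0$ for $j-i\le N$. Induction on $j-i$, using (4), shows that the whole array is zero. This contradicts Lemma 5.

Thus $p(0,j)\ne0$ for some $j\le N$. Multiplied by $\prod_{h=1}^N\prod_a(\omega^hz+a)$, this entry is a polynomial of degree at most $\gamma N^2$ in each of $\omega$ and $z$. It cannot vanish on the whole grid. ∎

**Lemma 7.** *Whether a two-sided automaton is zero can be decided in deterministic polynomial time.*

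*Proof.* Every value $Y(w)$ is a component of a solution of a system (3), of size polynomial in $|w|$ and the automaton. To see this, use unknowns for the coordinates of $M_{w'}\mu$ for all suffixes $w'$ of $w$, and further unknowns to multiply by one letter at a time. Occurrences of unknowns without a letter are acyclic and can be substituted away.

By Lemmas 4 and 6, a nonzero automaton stays nonzero under one of polynomially many explicit substitutions of rational matrices for the letters. The matrices have polynomial dimension and bit size. Each substitution, with a choice of output entry, gives a weighted automaton over $\mathbb Q$ of dimension $n(N+1)^2$. Its zeroness is decidable in polynomial time by linear algebra [21]. ∎

Lemmas 2 and 7 together give our first main result.

**Theorem 1.** *Given total deterministic basic MTTs $M,M'$ and a nondeterministic tree automaton $D$, equivalence of $M$ and $M'$ relative to $D$ is decidable in deterministic polynomial time.*

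## 5 Nested Calls

Now let $M,M'$ be non-self-nested. By inserting constant coordinates into the products of Lemma 1, we make each $\Phi_f$ multilinear and $\mathrm{out}$ linear. To account for $D$, replace $X(t)$ by the tuple $(N_b(t)X(t))_b$, where $N_b(t)$ counts the runs on $t$ from state $b$. Sum $\mathrm{out}$ over the initial states. This preserves multilinearity.

Let $\mathcal R\subseteq\mathbb A^n$ be the $\mathbb Q$-span of the resulting vectors. It is closed under all $\Phi_f$, and we must decide whether $\mathrm{out}(\mathcal R)=0$. We show that this identity, when true, has a finite certificate that can be checked.

### Equations

A *point* $U$ assigns to the letters square matrices of a common dimension, over a field of characteristic zero. It is *generic* if its entries are independent indeterminates. A *rational function* is an expression built from $\mathbb A$ by sums, products and entries of inverses of square matrices, which is defined at some point. It is zero if it vanishes wherever it is defined.

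A *multilinear expression* $\Psi(X_1,\dots,X_s)$ is a finite sum of monomials

$$u_0\,X_{\pi(1),p_1}\,u_1\cdots X_{\pi(s),p_s}\,u_s .$$

Here $\pi$ is a permutation, the $p_r$ are coordinates, $u_0$ is a rational function, and $u_1,\dots,u_s\in\mathbb A$. For $s=1$ we speak of an *equation*. Given points $U,U'$, an equation $\ell=\sum uX_pv$ acts on $n$-tuples $Z$ of rectangular matrices by

$$\ell(U,U')Z=\sum u(U)\,Z_p\,v(U').$$

A *system* $S$ consists of $\rho$ equations and $\rho$ distinguished coordinates, its *pivots*. A pair $(U,U')$ is *regular* if $S(U,U')$ is defined and its restriction to the pivot coordinates is invertible. We require that some regular pair exist. At a regular pair, the non-pivot coordinates of an element of $\ker S(U,U')$ are arbitrary, and they determine the pivots.

Among the systems that vanish on $\mathcal R$, including the empty one, let $S^*$ have the largest $\rho$. In the next two lemmas, regularity refers to $S^*$.

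**Lemma 8.** *Suppose that an equation $\ell$ vanishes on a subspace of finite codimension in $\mathcal R$. Then $\ell(U,U')$ annihilates $\ker S^*(U,U')$ at every regular pair where it is defined.*

The proof is in Appendix C. The lemma extends to several arguments. Let $\Psi^<$ denote the sum of those monomials of $\Psi$ in which $\pi$ is the identity.

**Lemma 9.** *Suppose that $\Psi$ vanishes on $(\mathcal R')^s$, where $\mathcal R'$ has finite codimension in $\mathcal R$. Let $U_0,\dots,U_s$ be points such that consecutive pairs are regular and the coefficients $u_0$ are defined at $U_0$. Then for all $Z_r\in\ker S^*(U_{r-1},U_r)$,*

$$\Psi^<(Z_1,\dots,Z_s):=\sum u_0(U_0)\,Z_{1,p_1}\,u_1(U_1)\cdots Z_{s,p_s}\,u_s(U_s)=0 .$$

*Proof.* We use induction on $s$, the case $s=0$ being trivial. The claim is a rational identity in the entries of the $U_r$ and of the non-pivot coordinates. We may therefore assume that these entries are rational numbers. Then $\mathcal R''=\{X\in\mathcal R':X(U_0)=0\}$ has finite codimension.

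Fix $X_2,\dots,X_s\in\mathcal R''$ and apply Lemma 8 to $\Psi(\,\cdot\,,X_2,\dots,X_s)$. Monomials in which $X_1$ is not the first argument contribute nothing, since $X_r(U_0)=0$ for $r\ge2$. Summing over the other monomials $u_0X_{1,p}\,c$, we get

$$\sum u_0(U_0)\,Z_p\;c(X_2,\dots,X_s)(U)=0 \tag{5}$$

for every regular pair $(U_0,U)$ and every $Z\in\ker S^*(U_0,U)$.

With $U_0$ fixed, $S^*(U_0,U)$ multiplies the list of rows of $Z$ from the right by a matrix over $\mathbb A$, evaluated at $U$. Solve for the pivots. Each row of $Z$ then has the form $\sum_hy_hk_h(U)$, where the $y_h$ are the rows of the non-pivot coordinates. The $k_h$ are rational functions, defined exactly where $(U_0,U)$ is regular.

Row $i$ of (5) therefore reads $\sum_hy_h\Psi_{i,h}(X_2,\dots,X_s)(U)=0$, for multilinear expressions $\Psi_{i,h}$. Since the $y_h$ are arbitrary, each $\Psi_{i,h}$ vanishes on $(\mathcal R'')^{s-1}$. By induction, $\Psi^<_{i,h}(Z_2,\dots,Z_s)=0$ at $U_1,\dots,U_s$. Finally, row $i$ of $\Psi^<(Z_1,\dots,Z_s)$ is $\sum_hy_h\Psi^<_{i,h}(Z_2,\dots,Z_s)$, with the $y_h$ taken from $Z_1$. ∎

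### Certificates

Let $V,V_1,V_2,\dots$ be independent generic points of dimension $d$. Let $\mathcal P\subseteq\mathbb A^n$ be a finite-dimensional space, and let $\Lambda(V)$ be a $\mathbb Q(V)$-space of $n$-tuples of $d\times d$ matrices. Renaming indeterminates gives spaces $\Lambda(V_i)$. With spans taken over the field of all indeterminates involved, put

$$\mathrm{Diag}_m=\operatorname{span}\{(P(V_1),\dots,P(V_m)):P\in\mathcal P\}+\bigoplus_{i=1}^m\Lambda(V_i).$$

Call $(\mathcal P,\Lambda)$ *closed* if the following hold for every $f$.

* For all $P_1,\dots,P_k\in\mathcal P$ there is a $P\in\mathcal P$ with $(\Phi_f(P_1,\dots,P_k)-P)(V)\in\Lambda(V)$.
* At $V$, the map $\Phi_f$ has its value in $\Lambda(V)$ whenever one argument lies in $\Lambda(V)$ and the others lie in $\Lambda(V)+\operatorname{span}\mathcal P(V)$.

By multilinearity, $\mathrm{Diag}_m$ is then closed under the $\Phi_f$.

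**Lemma 10.** *For every $d$ there is a closed pair with $\mathcal P\subseteq\mathcal R$ and $\Lambda(V)\subseteq\operatorname{span}\mathcal R(V)$ such that, for all $m$, the tuples $(X(V_1),\dots,X(V_m))$ with $X\in\mathcal R$ span $\mathrm{Diag}_m$.*

*Proof.* Choose $\mathcal R^0$ of finite codimension in $\mathcal R$ so that $\Lambda(V)=\operatorname{span}\mathcal R^0(V)$ has minimal dimension $r$. Let $\mathcal P$ be a complement of $\mathcal R^0$. Every $\mathcal R'$ of finite codimension in $\mathcal R^0$ still spans $\Lambda(V)$.

We show by induction on $m$ that the values of every such $\mathcal R'$ at $(V_1,\dots,V_m)$ span a space of dimension $mr$. Specialize $V_1$ to a rational point at which $\mathcal R'$ has rank $r$. The elements vanishing there form a subspace of finite codimension, which has rank $(m-1)r$ at the remaining points. Specialization cannot increase rank, so the generic rank is at least $mr$. Hence $\mathcal R^0$ spans $\bigoplus_i\Lambda(V_i)$.

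The first closure condition follows from $\mathcal R=\mathcal P\oplus\mathcal R^0$. For the second, fix all arguments but one in $\mathcal R$, obtaining a linear map $\phi:\mathcal R\to\mathcal R$. The space $\mathcal R^0\cap\phi^{-1}(\mathcal R^0)$ has finite codimension and so spans $\Lambda(V)$. Thus $\phi$, evaluated at $V$, preserves $\Lambda(V)$. ∎

Let $\mathbf V_m$ be the block upper triangular point with diagonal blocks $V_1,\dots,V_m$ and fresh indeterminates above them. Let $S$ be any system for which $(V_1,V_2)$ is regular. Define $\mathcal I_m$ as the space of block upper triangular $n$-tuples that lie in $\ker S(\mathbf V_m,\mathbf V_m)$ and have their diagonal in $\mathrm{Diag}_m$. The tuple $(S,d,\mathcal P,\Lambda)$ is a *certificate* if:

* **(C1)** $S(P)=0$ for all $P\in\mathcal P$, and $S(V,V)\Lambda(V)=0$;
* **(C2)** $(\mathcal P,\Lambda)$ is closed;
* **(C3)** for every $m$, $\mathrm{out}$ and all $S\circ\Phi_f$ vanish on arguments from $\mathcal I_m$.

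Assuming (C1), we describe a spanning set of $\mathcal I_m$. Let $i\le j$ and $\zeta\in\ker S(V_i,V_j)$, with $\zeta\in\Lambda(V_i)$ if $i=j$. The *elementary solution* with *source* $(i,j)$ and value $\zeta$ is the solution of $S$ which

* vanishes outside the blocks $(i',j')$ with $i'\le i$ and $j'\ge j$,
* equals $\zeta$ in block $(i,j)$, and
* has zero non-pivot coordinates in all other blocks.

It exists and is unique. Indeed, the remaining pivot blocks can be solved in order of increasing $j'-i'$, because $(V_{i'},V_{j'})$ is regular for $i'<j'$. Clearing blocks in the same order shows that $\mathcal I_m$ is spanned by $\mathcal P(\mathbf V_m)$ and the elementary solutions. Its elements with zero diagonal are spanned by the elementary solutions with $i<j$.

Consider a monomial that contains elementary solutions $Z_1,\dots,Z_s$ in this order, with sources $(i_r,j_r)$. It is zero unless $j_r\le i_{r+1}$ for all $r$. In that case, define the *gap* $G_r$ as the restriction of $\mathbf V_m$ to the blocks $j_r,\dots,i_{r+1}$, where $j_0=1$ and $i_{s+1}=m$. The only part of the monomial that can be nonzero is

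$$u_0(G_0)\,Z'_{1,p_1}\,u_1(G_1)\cdots Z'_{s,p_s}\,u_s(G_s). \tag{6}$$

Here $Z'_r$ is the part of $Z_r$ with rows in $G_{r-1}$ and columns in $G_r$, and it lies in $\ker S(G_{r-1},G_r)$. Two orders of the arguments can both contribute only if they differ by permuting arguments with a common source $(i,i)$. They then have the same gaps.

**Lemma 11.** *A certificate exists iff $\mathrm{out}(\mathcal R)=0$.*

*Proof.* Given a certificate, (C2), (C3) and induction on $t$ show that $X(t)(\mathbf V_m)\in\mathcal I_m$. Hence $\mathrm{out}(X(t))$ vanishes at every $\mathbf V_m$. It is therefore zero, since $\mathbf V_m$ detects all nonzero polynomials of degree less than $m$.

Conversely, take $S=S^*$. By forming direct sums of a regular pair, choose $d$ so that $(V_1,V_2)$ is regular. Take $\mathcal P,\Lambda$ from Lemma 10. Then (C1) and (C2) hold. Moreover, $\mathcal I_m$ is spanned by $\mathcal R(\mathbf V_m)$ and the elementary solutions with $i<j$, so it suffices to check (C3) on these.

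Substitute the arguments that come from $\mathcal R$. What remains is a multilinear expression vanishing on $\mathcal R^s$. At most one order of its elementary arguments contributes. Consecutive gaps share no block, so they form regular pairs. By (6) and Lemma 9, the expression is zero. ∎

To check certificates we use the theorem of Harju and Karhumäki [10], see also [17, Ch. IV]: over a computable field, it is decidable whether a rational series on a finite direct product of free monoids is zero.

**Lemma 12.** *It is decidable whether a given tuple $(S,d,\mathcal P,\Lambda)$ is a certificate.*

*Proof.* Regularity of $(V_1,V_2)$, (C2) and the second half of (C1) are finite linear algebra. For (C3), let each argument be either a basis element of $\mathcal P$, which we substitute, or an elementary solution. Fix the relative order of all $i_r,j_r$, including coincidences, and take the values $\zeta$ from bases. There are finitely many such choices.

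By (6), it remains to consider the number of blocks in each gap that are not endpoints of a source. Call these blocks the *run* of the gap. We handle all run lengths at once.

In each gap that can have a run, replace the run by one block $U_r+W_r$. Here $U_r$ is a fresh generic point of dimension $d$, and $W_r$ is a tuple of $d\times d$ matrices of distinct noncommuting letters. Fill the blocks of the gap above the diagonal with further distinct letters. Let $\Xi_r$ be the set of letters used in gap $r$, which is empty if the gap is just one source block. The commuting indeterminates generate the coefficient field.

Each $u(G_r)$ now expands into rational series over $\Xi_r$. Each $Z'_r$ is determined by its source value through a linear system. The constant part of this system is invertible, since it consists of pivot operators at pairs of independent generic points. Invert the constant part and sum the geometric series. Every entry of $Z'_r$ then has the form

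$$\sum c(u,v)\,uv\qquad(u\in\Xi_{r-1}^*,\ v\in\Xi_r^*).$$

The words grow outwards from the source. So $c$ is a computable rational series on $\Xi_{r-1}^*\times\Xi_r^*$ once either of the two components is reversed.

An entry of (6) is a sum of products $y_0z_1y_1\cdots z_sy_s$, with $y_r$ an entry of $u_r(G_r)$ and $z_r$ an entry of $Z'_r$. Its words lie in $\Xi_0^*\cdots\Xi_s^*$. Reverse the component in $\Xi_r^*$ for every odd $r$. On $\Xi_0^*\times\dots\times\Xi_s^*$, the product becomes

$$\Bigl(\prod_{r\text{ even}}z_r\Bigr)\Bigl(\prod_r y_r\Bigr)\Bigl(\prod_{r\text{ odd}}z_r\Bigr),$$

which is rational. We can therefore decide whether the sum over all contributing monomials is zero.

This test is exact. For given run lengths, the expression is a rational function of the entries of the gaps. It is defined where all blocks of run $r$ equal $U_r$ and the blocks above the diagonal are zero. Its Taylor expansion there arises from our series by substituting matrices for the letters. So if the series is zero, the expression is zero for all run lengths. Conversely, suppose that it is zero for all run lengths. Then the series vanishes when the letters of each $W_r$ are replaced by strictly upper triangular matrices, and the other letters by matrices of compatible sizes. Such substitutions isolate each coefficient.

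With no elementary argument and a single run, the same test decides whether a rational function is zero. This settles the first half of (C1). ∎

**Theorem 2.** *Equivalence of total deterministic non-self-nested MTTs, relative to a given tree automaton, is decidable.*

*Proof.* Search in parallel for a distinguishing input tree and for a certificate. By Lemmas 11 and 12, exactly one search succeeds. ∎

## 6 Applications

An attribute system is translated into an MTT by taking synthesized attributes as states and inherited attributes as parameters [4]. A reference to a synthesized attribute of child $i$ becomes a call on $x_i$. Its parameters are the translated definitions of the inherited attributes of that child.

In a non-nested system these definitions contain no synthesized attributes, so the MTT is basic and has polynomial size. In a one-visit system, for instance an L-attributed one, the children in each production can be ordered so that these definitions refer only to earlier children. The MTT is then non-self-nested.

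**Corollary 1.** *Equivalence of tree-valued non-nested attribute systems is decidable in polynomial time. Equivalence of tree-valued one-visit attribute systems is decidable.*

Next, suppose that the rules depend on a deterministic bottom-up look-ahead automaton, given by its transition table. Label each input node with the transitions that the two look-ahead automata take there. The correctly labeled trees of $L(D)$ are recognized by an automaton of polynomial size, and on them no look-ahead is needed.

**Corollary 2.** *Theorems 1 and 2 also hold for transducers with regular look-ahead.*

For partial transducers we use call-by-value evaluation. The domain is then recognized by a deterministic top-down automaton of exponential size, which records the set of states called on each node. We compare the two domains, in time polynomial in these automata. If they agree, we add dummy rules and test equivalence relative to the common domain. For the lower bound, equivalence is EXPTIME-hard already for partial transducers without parameters [15, 19].

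**Corollary 3.** *Equivalence of partial deterministic basic MTTs is EXPTIME-complete. Equivalence of partial deterministic non-self-nested MTTs is decidable.*

Finally, consider a linear context-free grammar without cycles of unit rules. After splitting rules and eliminating unit rules, its multiplicity series satisfy a system $X=c+TX$, with $T$ homogeneous of degree one over $\mathbb E$. Their parts of degree $h$ are $T^hc$. The difference of two such series is thus described by a two-sided automaton with one input letter, and Lemma 7 applies.

**Corollary 4.** *Multiplicity equivalence of such linear grammars is decidable in polynomial time. In particular, so is equivalence of unambiguous linear grammars.*

## 7 Related Work

Ésik [9] proved that equivalence of deterministic top-down tree transducers is decidable, and the total case is in polynomial time [7]. Decidability is also known for MSO-definable translations [6]. Seidl, Maneth and Kemper [18] proved it for top-down tree-to-string transducers, and hence for MTTs with monadic output. The notion of non-self-nestedness comes from their paper, where it is used for string outputs over a one-letter alphabet. So does the scheme of searching for an inductive invariant alongside a counterexample.

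Theorem 1 extends the main theorem of [19], whose polynomial bound assumes separation and an unrestricted input domain. At the other end of the spectrum, Xiao and Sun [22] show that equivalence of higher-order recursion schemes is undecidable.

Basic MTTs are closely related to one-turn pushdown automata, whose deterministic equivalence problem Sénizergues placed in co-NP [20]. For linear grammars with a marked center, multiplicity equivalence follows from [10], as noted in [2]. Corollary 4 needs no marker. Matrix substitutions for comparing unambiguous grammars are discussed by Makarov [14].

Several of our tools have predecessors. The encoding (1) is a variant of the Magnus embedding. Eliminating an operator by counting dimensions is familiar from Lipshitz [13]. Iterated integrals combined with a bound on the order of vanishing give polynomial-size hitting sets for noncommutative branching programs [3, 16]. Lemmas 5 and 6 follow that plan with iterated sums. They treat two-sided recurrences, for which Lemma 3 replaces the Wronskian estimate. The proof of Lemma 5 is a difference analogue of the independence argument in [5]. The use of division algebras in Lemma 8 goes back to Amitsur [1] and appears in a similar form in [11].

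## 8 Conclusion

Separation is needed neither for decidability nor for polynomial time. Decidability also survives nesting of calls on different subtrees.

We have not settled equivalence for arbitrary attribute systems or arbitrary MTTs. When a call on $x_i$ occurs inside another call on $x_i$, the maps $\Phi_f$ are no longer multilinear, and (C3) no longer reduces to boundedly many sources. Theorem 2 comes without a complexity bound, and we have not tried to reduce the large exponent in Theorem 1.

## A Proof of Lemma 3

The rings $F[\tau_2]$ and $R$ are Ore domains. Let $\mathbb D$ and $\mathbb F$ be their skew fields of fractions, so that $R\subseteq\mathbb D[\tau_1]\subseteq\mathbb F$. All spans are left spans.

The $\mathbb F$-span of $\{\lambda T_v:|v|\le j\}$ grows with $j$ until it first stalls, and it is then invariant under all $T_\theta$. It therefore reaches its final dimension $\rho\le n$ by $j=n-1$. Fix $\rho$ independent vectors $\lambda T_v$ with $|v|\le n-1$. Also fix $\rho$ coordinates on which the projection of the final span is injective.

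Put $m_0=n+en^2$ and $L=em_0$. Let $W_j$ be the $\mathbb D$-span of the vectors $\tau_1^\alpha\lambda T_v$ with $|v|\le j$ and $\alpha+e|v|\le L$. For $j\ge n-1$,

$$\rho\,(L+1-e(n-1))\le\dim_{\mathbb D}W_j\le\rho\,(L+1).$$

The lower bound comes from the shifts of the fixed independent vectors. The upper bound comes from the projection, since all entries have degree at most $L$ in $\tau_1$. The bounds differ by at most $en^2$. Hence $W_m=W_{m-1}$ for some $m$ with $n\le m\le m_0$.

Let $|u|=m$ and $y_0=\lambda T_u\in W_{m-1}$. Choose a basis $y_1,\dots,y_k$ of $W_{m-1}$ among its spanning vectors, so that $k\le n(L+1)$. Expanded in powers of $\tau_1$, each $y_i$ is a vector over $F[\tau_2]$ with entries of degree at most $L$. Choose $k$ positions on which the projection of $W_{m-1}$ is injective.

We seek $h_0,\dots,h_k\in F[\tau_2]$ of degree at most $kL$ with $\sum_ih_iy_i=0$. In the chosen positions this imposes $k(kL+L+1)$ homogeneous $F$-linear conditions on $(k+1)(kL+1)$ unknowns. There is one more unknown than conditions, so a nontrivial solution exists. It has $h_0\ne0$, because $y_1,\dots,y_k$ are independent.

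Put $b=\deg h_0$ and $B=L+nL(L+1)$. Then $\tau_2^b\lambda T_u$ lies in the $F$-span of the other vectors permitted in (2). These have at most $n(B+1)^2$ coefficients each. Choose a basis among them and apply Cramer's rule. This gives (2) with minors as scalars. ∎

## B Proof of Lemma 5

Let $K=\mathbb Q(\omega,z)$. For a word $\pi$, put $H_\pi(j)=\sum_{h=0}^j\pi(\mathbf x)(0,h)$. Then $H_\varepsilon=1$ and

$$H_{\pi a}(j+1)-H_{\pi a}(j)=f_a(j+1)\,H_\pi(j).$$

Identify sequences that agree for all large $j$, and regard $c\in K(y)$ as the sequence $c(\omega^j)$. The shift acts on $K(y)$ as $\varphi:y\mapsto\omega y$, with fixed field $K$. The sequence $f_a(j+1)$ is $k_a=1/(\omega zy+a)$. It suffices to prove that the $H_\pi$ are linearly independent over $K(y)$.

Suppose that $\sum_\pi c_\pi H_\pi=0$ is a nontrivial relation. Choose it so that its largest word $\pi_0$, in length-lexicographic order, is as small as possible, and normalize $c_{\pi_0}=1$. Clearly $\pi_0\ne\varepsilon$. Taking differences gives

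$$\sum_\pi\Bigl(\varphi(c_\pi)-c_\pi+\sum_a\varphi(c_{\pi a})\,k_a\Bigr)H_\pi=0 .$$

This relation involves only words smaller than $\pi_0$, so all its coefficients vanish. For $|\pi|=|\pi_0|$ we obtain $c_\pi\in K$. Writing $\pi_0=\pi'a_0$, we then obtain

$$\varphi(c_{\pi'})-c_{\pi'}=-\sum_ac_{\pi'a}k_a,\qquad c_{\pi'a_0}=1.$$

The poles of the $k_a$ are nonzero and lie in distinct orbits under multiplication by $\omega$. So the right-hand side has exactly one pole in the orbit belonging to $a_0$. But a function $\varphi(c)-c$ has either no pole or at least two poles in such an orbit, as one sees from the first and last pole of $c$ in it. This is a contradiction. ∎

## C Proof of Lemma 8

Consider an operator $\sigma(U,U')$ built from maps $Z\mapsto u(U)Zv(U')$ by sums, products and entries of inverses of square matrices. We first show that if $\sigma$ is nonzero at some pair, then it is invertible at generic pairs of dimension $(d,d)$ for all multiples $d$ of some integer.

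By forming direct sums, we may assume that $\sigma$ is nonzero at a pair of dimension $(d,d)$. Let $K=\mathbb Q(t_1,\dots,t_d)$, and let $\varphi$ permute the $t_i$ cyclically. The ring of central fractions of $K[c;\varphi]$ is a division algebra $\mathbb D$ of degree $d$. Let $\mathbb D'$ be a copy in fresh indeterminates.

The ring $K[c;\varphi]\otimes_{\mathbb Q}K'[c';\varphi']^{\rm op}$ is an iterated skew polynomial ring over the domain $K\otimes K'$. It is therefore a domain, and it is finite over its center. So its central fractions form a division algebra $\mathbb H$.

Over a common splitting field in which their centers are algebraically independent, $\mathbb D$ and $\mathbb D'$ are Zariski-dense sets of $d\times d$ matrices. Hence $\sigma$ is defined and nonzero at a pair with entries in $\mathbb D$ and $\mathbb D'$. Its value there lies in $\mathbb H$ and is thus invertible. It follows that $\sigma$ is invertible at the generic pair. In particular, every nonzero rational function has an inverse.

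Now let $\ell$ be as in the lemma. The $\mathbb Q$-space $\ell(\mathcal R)$ is finite-dimensional. If it contains $p\ne0$, choose a letter $a$ and compose $\ell$ with

$$Y\longmapsto a\,p^{-1}Y-p^{-1}Ya .$$

The result is again an equation, and its image of $\mathcal R$ has smaller dimension. The displayed map is invertible at $(U,U')$ whenever $p(U)$ is invertible and $a(U),a(U')$ have disjoint spectra. Repeating this step gives an equation $\ell'\ell$ that vanishes on $\mathcal R$, with $\ell'$ invertible at generic pairs of all sufficiently divisible dimensions.

On $\ker S^*$, eliminate the pivots to write $\ell$ as $\sum_p\sigma_pZ_p$, where $p$ ranges over the non-pivot coordinates. Suppose that some $\sigma_p$ is nonzero at a regular pair. By the first part, $\ell'\sigma_p$ is invertible at a generic regular pair of suitable dimension. Add the equation $\ell'\ell$ and the pivot $p$ to $S^*$. The enlarged pivot operator has Schur complement $\ell'\sigma_p$, so it is invertible. This contradicts the maximality of $S^*$. ∎
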